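\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\bn}{\bar\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prescribed curvature measures]{A single estimate for the prescribed curvature measure problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guan, Li and Li on star-shaped $k$-convex hypersurfaces with prescribed curvature measure. One application of the maximum principle bounds $(1+H)/u$ explicitly, where $H$ is the mean curvature and $u$ is the support function. No preliminary gradient estimate and no concavity theorem for Hessian quotients is needed.
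\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the recovery of a star-shaped hypersurface from one of its curvature measures. Let
\[
M=\{\rho(x)x : x\in\Sn\}\subset\mathbb R^{n+1}
\]
be the radial graph of a positive $C^2$ function $\rho$. Let $\kappa=(\kappa_1,\dots,\kappa_n)$ be its principal curvatures and $\sigma_k$ the $k$-th elementary symmetric function. Up to a constant factor, the $(n-k)$-th curvature measure of $M$ is the radial projection to $\Sn$ of $\sigma_k(\kappa)$ times the area element. It has density $f$ precisely when
\begin{equation}\label{eq}
\sigma_k(\kappa)\,\rho^{n-1}\sqrt{\rho^2+|\bn\rho|^2}=f\quad\text{on }\Sn,
\end{equation}
where $\bn$ is the connection of the round sphere. One calls $M$ \emph{$k$-convex}, or \emph{admissible}, if $\sigma_1(\kappa),\dots,\sigma_k(\kappa)$ are positive everywhere.

For $k=n$ this is Alexandrov's problem \cite{A}. For $k<n$, uniqueness and the $C^0$ and $C^1$ estimates go back to unpublished notes of P.~Guan and Y.Y.~Li. They also appear in Guan--Lin--Ma \cite{GLM}, where convex solutions are found under a convexity condition on $f$. Guan, Li and Li \cite{GLL} obtained the $C^2$ estimate for admissible solutions, and with it the following theorem.

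\begin{theo}[Guan--Li--Li]\label{main}
Let $n\ge2$ and $1\le k\le n-1$. For every positive $f\in C^2(\Sn)$, equation \eqref{eq} has exactly one positive solution $\rho\in C^2(\Sn)$. Its radial graph is $k$-convex, and for every $\alpha\in(0,1)$,
\begin{equation}\label{c3}
\|\rho\|_{C^{3,\alpha}(\Sn)}\le C\bigl(n,k,\alpha,\|f\|_{C^{1,1}},\|1/f\|_{C^0}\bigr).
\end{equation}
\end{theo}

Write $H=\sigma_1(\kappa)$, and let $u$ be the support function of $M$. The proof in \cite{GLL} has two main stages. The first is the gradient estimate, that is, a lower bound for $u$. It is taken from \cite{GLM}, where it requires a weighted test function, an adapted frame, and a lower bound for $\partial\sigma_k/\partial\kappa_i$ when $\kappa_i\le0$. The second stage bounds $H/u$. There the third order terms are estimated by the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$, and the resulting errors are absorbed with the help of the first stage.

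The other arguments known to us also have these two stages. Huang \cite{H} treats right-hand sides containing a power of $u$, using Krylov's theorem that positive powers of $\sigma_1/\sigma_k$ are convex. Chen \cite{C} gives a different curvature estimate for $k=2$, and Yang \cite{Y1} solves the problem in hyperbolic space. For right-hand sides depending arbitrarily on position and normal, curvature estimates in terms of a $C^1$ bound were recently obtained by Yan \cite{Yan} for $n\le 2k$ and by Yang \cite{Y2} for $n<2k$. Both rest on much finer concavity inequalities, derived from the theory of hyperbolic polynomials.

We prove Theorem \ref{main} in one stage. Put
\begin{equation}\label{psi}
\psi(X)=\log f\bigl(X/|X|\bigr)-(n+1)\log|X|,\qquad X\in\mathbb R^{n+1}\setminus\{0\}.
\end{equation}
We show that every smooth solution satisfies
\begin{equation}\label{est}
\max_M\frac{1+H}{u}\le\frac{1}{n+1-k}\,\max_M\bigl(|D\psi|+n|D^2\psi|\bigr),
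\end{equation}
where $D$ is the Euclidean derivative and $|D^2\psi|$ is the operator norm. The right-hand side involves only $f$ and $|X|$. The term $1/u$ on the left gives the gradient estimate, and the term $H/u$ gives the curvature estimate.

The quotient $H/u$, and the idea of comparing $\sigma_k$ with $\sigma_1$ in the third order terms, are due to \cite{GLL}. Our observation is that, for the logarithm of the equation, every term that would call for a gradient bound either cancels or has a good sign. The first stage can therefore be dropped, and there are no errors to absorb and no parameters to choose. Moreover, the third order terms need only a weak inequality, Lemma \ref{root}, which holds because a line meets a zero of $\sigma_k$ when it leaves G\aa rding's cone. Second order estimates that bypass the gradient estimate are familiar from the complex Monge--Amp\`ere equation \cite{Yau}.

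Section 2 collects classical formulas and proves a comparison lemma, which gives uniqueness and the $C^0$ bound. Section 3 proves \eqref{est} and Theorem \ref{main}. Beyond the structure equations of a hypersurface, we quote only G\aa rding's theorem and standard elliptic theory.

\section{Preliminaries}

We view $\sigma_k$ as a polynomial on real symmetric $n\times n$ matrices and set
\[
\Gamma_k=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\},\qquad F=\log\sigma_k\quad\text{on }\Gamma_k .
\]
The first and second derivatives of $F$ are written $F^{ij}$ and $F^{ij,pq}$, and repeated indices are summed. We use the following facts from G\aa rding's theory \cite{G}; see also \cite[Section 1]{CNS}.
\begin{itemize}
\item[(G1)] $\Gamma_k$ is an open convex cone, $\sigma_k=0$ on $\partial\Gamma_k$, and $(F^{ij})$ is positive definite on $\Gamma_k$.
\item[(G2)] $\sigma_k$ is hyperbolic with respect to every $A\in\Gamma_k$. That is, for each symmetric $B$ there are \emph{real} numbers $\mu_1,\dots,\mu_k$ with
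\[
\sigma_k(A+tB)=\sigma_k(A)\prod_{j=1}^k(1+\mu_jt)\qquad\text{for all }t\in\mathbb R.
\]
\end{itemize}

Let $X$ be the position vector of $M$, $\nu$ the outer unit normal, and $u=\ip X\nu>0$. Let $A=(h_{ij})$ be the second fundamental form in an orthonormal frame $e_1,\dots,e_n$, so that $H=\tr A$. Covariant derivatives on $M$ are denoted by $\nabla$, $\Delta$ and subscripts. The equations $X_{ij}=-h_{ij}\nu$, $\nu_i=h_{ij}e_j$ and $h_{ijl}=h_{ilj}$ give $u_i=h_{il}\ip X{e_l}$ and
\begin{equation}\label{uij}
u_{ij}+u\,h_{il}h_{lj}=h_{ijl}\ip X{e_l}+h_{ij}.
\end{equation}
Simons' identity reads
\begin{equation}\label{simons}
H_{ij}+H\,h_{il}h_{lj}=\Delta h_{ij}+|A|^2h_{ij}.
\end{equation}

On the sphere we use the customary variable $\gamma=\log\rho$. In an orthonormal frame of $\Sn$, put
\[
\omega=\sqrt{1+|\bn\gamma|^2},\qquad P=(I+\bn\gamma\otimes\bn\gamma)^{-1/2},\qquad W=I-P\,\bn^2\gamma\,P .
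\]
The metric of $M$ is $\rho^2P^{-2}$ and its second fundamental form is $\rho\,\omega^{-1}(P^{-2}-\bn^2\gamma)$. Hence, in a suitable orthonormal frame of $M$,
\begin{equation}\label{radial}
A=\frac{W}{\rho\,\omega},\qquad u=\frac\rho\omega .
\end{equation}
Thus $\gamma$ is admissible exactly when $W\in\Gamma_k$ everywhere.

Every $C^2$ solution of \eqref{eq} is admissible. Indeed, $W\ge I$ at a maximum point of $\gamma$, the sphere is connected, and $W$ never meets $\partial\Gamma_k$ because $\sigma_k(W)>0$. Taking logarithms, we may therefore write \eqref{eq} on $M$ as
\begin{equation}\label{eqM}
F(A)=\log u+\psi(X),
\end{equation}
or on $\Sn$ as
\begin{equation}\label{eqS}
Q[\gamma]:=F(W)-(k-1)\log\omega+(n-k)\gamma=\log f .
\end{equation}
The next lemma is the usual scaling argument (compare \cite{GLM}), written in the variable $\gamma$.

\begin{lemm}\label{comp}
If $\gamma_1,\gamma_2\in C^2(\Sn)$ are admissible, then
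\[
(n-k)\max|\gamma_1-\gamma_2|\le\max\bigl|Q[\gamma_1]-Q[\gamma_2]\bigr| .
\]
In particular, for $k<n$ equation \eqref{eq} has at most one solution, and this solution satisfies
\begin{equation}\label{c0}
(n-k)\max|\gamma|\le\max\bigl|\log f-\log\tbinom nk\bigr| .
\end{equation}
\end{lemm}

\begin{proof}
At a maximum point of $\gamma_1-\gamma_2$ the gradients agree and $\bn^2\gamma_1\le\bn^2\gamma_2$. So $W_1\ge W_2$, and $F(W_1)\ge F(W_2)$ by (G1). Hence $Q[\gamma_1]-Q[\gamma_2]\ge(n-k)(\gamma_1-\gamma_2)$ at that point. Exchanging $\gamma_1$ and $\gamma_2$ completes the first claim. For \eqref{c0}, take $\gamma_2=0$ and note that $Q[0]=\log\binom nk$.
\end{proof}

Finally we recall two interior estimates for a smooth function $v$ on a ball of $\mathbb R^n$. Each holds on the concentric ball of half the radius. The exponent $\beta\in(0,1)$ and the bound depend only on $n$, the radius, the ellipticity constants and the quantities named.
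\begin{itemize}
\item[(R1)] (Ladyzhenskaya--Ural'tseva, \cite[Theorem 13.6]{GT}.) If $v$ solves a uniformly elliptic equation $a^{ij}(x,Dv)D_{ij}v=b(x,v,Dv)$, then $\|v\|_{C^{1,\beta}}$ is bounded in terms of $\|v\|_{C^1}$, $\|a^{ij}\|_{C^1}$ and $\|b\|_{C^0}$.
\item[(R2)] (Evans--Krylov, \cite[Theorem 17.14]{GT}.) If $v$ solves a uniformly elliptic equation $G(x,v,Dv,D^2v)=0$ with $G$ concave in its last argument, then $\|v\|_{C^{2,\beta}}$ is bounded in terms of $\|v\|_{C^2}$ and $\|G\|_{C^2}$.
\end{itemize}
The hypotheses on $a^{ij}$, $b$ and $G$ are needed only as each argument runs over the convex hull of the values it takes along $v$.

\section{The a priori estimate and the proof of the main result}

Until further notice $f$ is smooth and $M$ is a smooth solution of \eqref{eqM}. Write $\psi_\nu=\ip{D\psi}\nu$, and for functions $v$ on $M$ define
\begin{equation}\label{L}
Lv=F^{ij}\bigl(v_{ij}+v\,h_{il}h_{lj}\bigr)-\frac{\ip X{\nabla v}}u+\psi_\nu\,v .
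\end{equation}
Up to sign and a term $v/u$, this is the linearization of \eqref{eqM} under a variation with normal speed $v$. The normal speed of a dilation is $u$, which explains why $Lu$ is constant.

\begin{prop}\label{ident}
We have
\begin{align}
Lu&=-(n+1-k),\label{Lu}\\
LH&=D^2\psi(e_s,e_s)+(k-1)|A|^2+\frac Hu-\frac{|\nabla u|^2}{u^2}-F^{ij,pq}h_{ijs}h_{pqs}.\label{LH}
\end{align}
\end{prop}

\begin{proof}
By homogeneity, $F^{ij}h_{ij}=k$ and $\ip X{D\psi}=-(n+1)$. Differentiating \eqref{eqM} gives $F^{ij}h_{ijl}=u_l/u+\psi_l$. So \eqref{uij} yields
\[
Lu=k+\ip X{\nabla\psi}+u\psi_\nu=k+\ip X{D\psi}=k-n-1 .
\]
Next, \eqref{simons} yields
\begin{equation}\label{LH1}
LH=F^{ij}\Delta h_{ij}+k|A|^2-\frac{\ip X{\nabla H}}u+H\psi_\nu ,
\end{equation}
and the Laplacian of \eqref{eqM} is
\[
F^{ij}\Delta h_{ij}=\frac{\Delta u}u-\frac{|\nabla u|^2}{u^2}+\Delta\psi-F^{ij,pq}h_{ijs}h_{pqs}.
\]
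The trace of \eqref{uij} and the equation $\Delta X=-H\nu$ give
\[
\Delta u=\ip X{\nabla H}+H-u|A|^2,\qquad \Delta\psi=D^2\psi(e_s,e_s)-H\psi_\nu .
\]
Substitute these into \eqref{LH1}. The terms $\ip X{\nabla H}/u$ and $H\psi_\nu$ cancel, and \eqref{LH} remains.
\end{proof}

The last term of \eqref{LH} is handled by locating one root of a polynomial.

\begin{lemm}\label{root}
If $A\in\Gamma_k$ and $B$ is symmetric, then
\[
-F^{ij,pq}(A)B_{ij}B_{pq}\ge\Bigl(\frac{\tr B}{\tr A}\Bigr)^2 .
\]
In particular, $F$ is concave on $\Gamma_k$.
\end{lemm}

\begin{proof}
By (G2), the left side equals $-\frac{d^2}{dt^2}\big|_{t=0}\sum_j\log(1+\mu_jt)=\sum_j\mu_j^2$. So we may assume $\tr B\ne0$. For $t_0=-\tr A/\tr B$, the matrix $A+t_0B$ has trace zero and is not in $\Gamma_k$. Hence $A+t_1B\in\partial\Gamma_k$ for some $t_1$ with $0<|t_1|\le|t_0|$. There $\sigma_k$ vanishes, so some $\mu_j$ equals $-1/t_1$, and $\mu_j^2\ge t_0^{-2}$.
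\end{proof}

\begin{rema}
The inequality itself is not new. It says that $\log(\sigma_k/\sigma_1)$ is concave, which is weaker than the concavity used in \cite{GLL} and is a limiting case of \cite[Lemma 3.1]{H}. The proof above adapts an argument from interior point methods, namely that the Dikin ellipsoid of a hyperbolic barrier lies inside its cone; see \cite{Gu,NN}.
\end{rema}

From now on $C$ denotes constants depending only on $n$, $k$, $\|f\|_{C^{1,1}}$ and $\|1/f\|_{C^0}$.

\begin{lemm}\label{apriori}
Let $1\le k<n$. Every smooth solution satisfies \eqref{est}. Consequently $\|\gamma\|_{C^1}\le C$, and $\|\gamma\|_{C^2}\le C$ if $k\ge2$.
\end{lemm}

\begin{proof}
Let $m=\max_M(1+H)/u$, and work at a point where it is attained. There the function $1+H-mu$ takes its maximum value $0$, so
\[
\nabla H=m\nabla u,\qquad L(1+H-mu)\le0 .
\]
Apply Lemma \ref{root} to $B=(h_{ijs})_{i,j}$ and sum over $s$. Since $m\ge H/u>0$,
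\[
-F^{ij,pq}h_{ijs}h_{pqs}\ge\frac{|\nabla H|^2}{H^2}=\frac{m^2|\nabla u|^2}{H^2}\ge\frac{|\nabla u|^2}{u^2}.
\]
Thus $LH\ge D^2\psi(e_s,e_s)$ by \eqref{LH}. Also $L1=F^{ij}h_{il}h_{lj}+\psi_\nu\ge\psi_\nu$. Together with \eqref{Lu}, this gives
\[
0\ge L1+LH-mLu\ge\psi_\nu+D^2\psi(e_s,e_s)+(n+1-k)\,m ,
\]
which proves \eqref{est}.

By \eqref{c0}, $M$ lies in an annulus $C^{-1}\le|X|\le C$, so $m\le C$. As $H>0$, it follows from \eqref{radial} that
\[
\omega=\rho/u\le m\rho\le C,\qquad H\le mu\le m\rho\le C .
\]
The first inequality bounds $\bn\gamma$. If $k\ge2$, then $|A|^2=H^2-2\sigma_2(A)\le H^2$, so $\bn^2\gamma=P^{-1}(I-\rho\omega A)P^{-1}$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Admissibility and uniqueness were proved in Section 2. What remains is the method of continuity.

\smallskip
\emph{Step 1: the bound \eqref{c3} for smooth $f$ and $\rho$.} We first bound $\gamma$ in $C^{2,\beta}$ for some $\beta>0$.

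If $k=1$, then \eqref{eqS} is the quasilinear equation $\tr(P^2\bn^2\gamma)=n-fe^{(1-n)\gamma}$. It is uniformly elliptic by Lemma \ref{apriori}, and (R1) followed by the Schauder estimate gives the bound.

If $k\ge2$, then $|W|\le C$ and $\sigma_k(W)=f\omega^{k-1}e^{(k-n)\gamma}\ge C^{-1}$. By (G1), $W$ stays in a fixed compact convex subset of $\Gamma_k$. Since $\|\gamma\|_{C^2}\le C$, this remains true, for a slightly larger subset, when the arguments of $W$ are taken from different points of a coordinate ball of small fixed radius. On such balls \eqref{eqS} is a uniformly elliptic concave equation for $v=-\gamma$, and (R2) gives the bound.

In both cases, differentiate \eqref{eqS} once in local coordinates. Each first derivative of $\gamma$ solves a uniformly elliptic linear equation whose coefficients and right side are bounded in $C^{0,\beta}$. Here $f$ enters only through the first derivatives of $\log f$, whose Lipschitz norms are at most $C$. The Schauder estimate bounds $\gamma$ in $C^{3,\beta}$. The coefficients and right side are then bounded in $C^{0,1}$, and a second application gives \eqref{c3} for every $\alpha\in(0,1)$.

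\smallskip
\emph{Step 2: existence for smooth $f$.} Fix $\alpha$, and let $T$ be the set of $t\in[0,1]$ for which
\[
Q[\gamma]=(1-t)\log\tbinom nk+t\log f
\]
has an admissible solution $\gamma\in C^{2,\alpha}(\Sn)$. Such solutions are smooth by elliptic regularity, and $\gamma=0$ shows that $0\in T$. By \eqref{eqS}, the linearization of $Q$ at a solution has the form
\[
v\longmapsto-a^{ij}\bn_i\bn_jv+b^i\bn_iv+(n-k)v,\qquad (a^{ij})=P\,\bigl(F^{ij}(W)\bigr)P>0 .
\]
Since $n-k>0$, it is an isomorphism from $C^{2,\alpha}(\Sn)$ to $C^{0,\alpha}(\Sn)$, by the maximum principle and Schauder theory. So $T$ is open by the implicit function theorem.

The bounds \eqref{c0} and \eqref{c3} hold uniformly in $t$. Hence, if $t_j\in T$ and $t_j\to t$, a subsequence of the solutions converges in $C^3$. The limit solves \eqref{eq} with the density corresponding to $t$, so it is admissible. Thus $T$ is closed, and $1\in T$.

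\smallskip
\emph{Step 3: general $f$.} Choose smooth positive $f_j\to f$ in $C^2(\Sn)$. The corresponding solutions $\rho_j$ satisfy \eqref{c0} and \eqref{c3} uniformly in $j$. A subsequence converges in $C^3$ to a positive solution of \eqref{eq}, and the limit inherits \eqref{c3} for every $\alpha\in(0,1)$.
\end{proof}

\end{document}
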